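\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}

\title{Based sequences and tree Morley sequences in NSOP$_{1}$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that, in an NSOP$_{1}$ theory, every total Morley sequence for bounded ultraimaginary independence over a model is a tree Morley sequence. This answers a question of Hanson. It follows that the tree Morley sequences over a model are exactly the sequences based on it in Shelah's sense, and that Kim's lemma for such sequences is equivalent to NSOP$_{1}$. The existence axiom is not assumed. When it holds, the same proof identifies the based sequences over every set.
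\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This paper compares two ways of saying that an indiscernible sequence is generic. The first comes from Shelah's original work on simple theories \cite{shelah}. Link two infinite sequences when their concatenation is indiscernible over $A$, and call a sequence \emph{based on} $A$ if its conjugates over $A$ fall into boundedly many connected components. Hanson \cite{hanson} proved that these are the total Morley sequences for bounded ultraimaginary independence $\ind^{bu}$, a relation implicit in work of Wagner \cite{wagner}. They exist in every type in every theory. Hanson proved this from Erd\H{o}s cardinals, and Watson \cite{watson} has recently proved it in ZFC. The second notion is that of a tree Morley sequence, which Kaplan and Ramsey \cite{KR} introduced in order to develop Kim-independence in NSOP$_{1}$ theories.

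Hanson showed that, in an NSOP$_{1}$ theory, a tree Morley sequence over a model $M$ is based on $M$, and he asked whether the converse holds \cite[Question 4.27]{hanson}. As he points out, the argument for simple theories goes through canonical bases. The construction of these by Hart, Kim, and Pillay \cite{HKP} shortens chains of parallel types by choosing a type of maximal local rank, and it depends on base monotonicity, which Kim-independence lacks. One could try instead to use pieces of the sequence as bases. But these pieces are not models, and Mutchnik \cite{mutchnikexistence} has shown that an NSOP$_{1}$ theory may fail the existence axiom, under which Kim-independence over sets was developed in \cite{DKR,CKR}.

We answer Hanson's question positively for all NSOP$_{1}$ theories. Part of our argument resembles the idea behind the proofs of transitivity by Kaplan and Ramsey \cite{KRtrans} and by Chernikov, Kim, and Ramsey \cite{CKR}: a sequence that is generic over two bases at once carries independence from one base to the other. In those papers the two bases are nested, whereas ours are incomparable. In Section \ref{two bases}, we use such sequences in place of ranks to shorten chains, provided that the intervals of the sequence come equipped with models. In Section \ref{chains}, we remove this proviso. We run along the chain repeatedly by iterated ultrapowers, and obtain a new sequence whose terms are bases for the old one and whose intervals do come with models. In Section \ref{based}, we deduce the main theorem and characterize both Kim-independence and NSOP$_{1}$ in terms of based sequences. Because \cite{CKR} supplies transitivity over arbitrary sets, the argument applies over every set when the existence axiom holds.

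\section{Preliminaries}

We work in a monster model $\mathbb{M}$ of a complete $L$-theory $T$. Sets and models are small, tuples may be infinite, and indiscernible sequences are always infinite. When we take the type of a model, an enumeration of it has been fixed. We write $\equiv^{L}_{A}$ for equality of Lascar strong types over $A$, which is $\equiv_{A}$ if $A$ is a model. For a model $N$, the notation $a \ind^{u}_{N} b$ means that $\tp(a/Nb)$ is finitely satisfiable in $N$. For subsets of a linear order, $Y<Y'$ means that every element of $Y$ lies below every element of $Y'$. The definition of NSOP$_{1}$ is in \cite{DS}; we use it only through the facts quoted below.

\subsection{Kim-independence}

The theory $T$ satisfies the \emph{existence axiom} if no complete type forks over its own domain.

\begin{defn}
Let $T$ be NSOP$_{1}$. We call a set $A$ \emph{admissible} if $A$ is a model or $T$ satisfies the existence axiom. Let $A$ be admissible.
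\begin{enumerate}
\item A formula $\varphi(x;b)$ \emph{Kim-divides} over $A$ if $\{\varphi(x;b_{i}) : i<\omega\}$ is inconsistent for some Morley sequence $\langle b_{i} : i<\omega\rangle$ over $A$ with $b_{0}=b$. Over a model, this means a sequence generated by a global $A$-invariant type. Under the existence axiom, it means a non-forking Morley sequence. The two readings give the same notion over models \cite[Theorem 7.7]{KR}.
\item We write $a \ind^{K}_{A} b$ if no formula of $\tp(a/Ab)$ Kim-divides over $A$.
\item An $A$-indiscernible sequence $\langle a_{i} : i<\omega \rangle$ is \emph{$\ind^{K}$-Morley} over $A$ if $a_{i} \ind^{K}_{A} a_{<i}$ for all $i$. It is \emph{total $\ind^{K}$-Morley} over $A$ if $a_{>i} \ind^{K}_{A} a_{\leq i}$ for all $i$.
\end{enumerate}
\end{defn}

In the next fact, (1)--(3) are from \cite{KR} over models and from \cite{DKR} under the existence axiom. Items (4) and (5) are from \cite{KRtrans} over models and from \cite[Section 2]{CKR} under the existence axiom.

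\begin{fact}\label{kim facts}
Let $T$ be NSOP$_{1}$ and let $A$ be admissible.
\begin{enumerate}
\item The relation $\ind^{K}_{A}$ is invariant, monotone, symmetric, and of finite character, and $a \ind^{K}_{A} A$ for all $a$. It is implied by non-forking, and hence by $\ind^{u}_{A}$ when $A$ is a model.
\item (Extension) If $a \ind^{K}_{A} b$, then for every $c$ there is $a' \equiv_{Ab} a$ with $a' \equiv^{L}_{A} a$ and $a' \ind^{K}_{A} bc$.
\item (Independence theorem) If $a_{1} \equiv^{L}_{A} a_{2}$, $a_{1} \ind^{K}_{A} b_{1}$, $a_{2} \ind^{K}_{A} b_{2}$, and $b_{1} \ind^{K}_{A} b_{2}$, then $\tp(a_{1}/Ab_{1}) \cup \tp(a_{2}/Ab_{2})$ is consistent.
\item (Transitivity) If $N \supseteq A$ is a model, $a \ind^{K}_{A} N$, and $a \ind^{K}_{N} b$, then $a \ind^{K}_{A} Nb$.
\item (Witnessing) A formula that Kim-divides over $A$ is inconsistent along every $\ind^{K}$-Morley sequence over $A$ in the type of its parameter. Hence, if $\langle a_{i} : i<\omega\rangle$ is $\ind^{K}$-Morley over $A$ and $Ab$-indiscernible, then $a_{0} \ind^{K}_{A} b$.
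\end{enumerate}
\end{fact}

We use (1) without comment. The definition of a tree Morley sequence \cite[Section 5]{KR} will not be needed, thanks to the following.

\begin{fact}\cite{KRtrans}\label{tree is total}
In an NSOP$_{1}$ theory, a sequence $\langle a_{i} : i<\omega\rangle$ is a tree Morley sequence over a model $M$ if and only if it is total $\ind^{K}$-Morley over $M$.
\end{fact}

\subsection{Based sequences}

An \emph{ultraimaginary} is a class of an invariant equivalence relation, and $\mathrm{bdd}^{u}(A)$ is the class of ultraimaginaries with a bounded orbit over $A$.

\begin{defn}
Let $A$ be a set and $I$ an $A$-indiscernible sequence.
\begin{enumerate}
\item We write $a \ind^{bu}_{A} b$ if $\mathrm{bdd}^{u}(Aa) \cap \mathrm{bdd}^{u}(Ab) = \mathrm{bdd}^{u}(A)$.
\item The sequence $I$ is \emph{total $\ind^{bu}$-Morley} over $A$ if $J \ind^{bu}_{A} J'$ whenever the concatenation $J+J'$ has the same EM-type over $A$ as $I$.
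\item The relation $\approx_{A}$ is the equivalence relation on $A$-indiscernible sequences generated by the pairs $(J,J')$ for which $J+J'$ is $A$-indiscernible.
\item The sequence $I$ is \emph{based on} $A$ if $I \approx_{A} I'$ for every $I' \equiv^{L}_{A} I$.
\end{enumerate}
\end{defn}

\begin{fact}\cite{hanson}\label{hanson fact}
In any theory, an $A$-indiscernible sequence is total $\ind^{bu}$-Morley over $A$ if and only if it is based on $A$. This is also equivalent to its conjugates over $A$ meeting only boundedly many $\approx_{A}$-classes, which is Shelah's condition.
\end{fact}

\subsection{Systems}

We will need to attach a tuple to each finite set of indices of a sequence, in the way that an EM-model does.

\begin{defn}
Let $X$ be an infinite linear order.
\begin{enumerate}
\item A \emph{system} on $X$ is a family $\ba = (a_{s})$ of tuples, indexed by the finite non-empty subsets $s$ of $X$, such that the length of $a_{s}$ depends only on $|s|$. For $Y \subseteq X$, put $\ba_{Y} = (a_{s})_{s \subseteq Y}$. We regard a sequence as a system in which $a_{s}$ is empty for $|s|>1$.
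\item The system $\ba$ is \emph{$Z$-indiscernible} if $\ba_{Y} \equiv_{Z} \ba_{Y'}$ for all finite $Y,Y' \subseteq X$ of the same size, where coordinates are matched by the order isomorphism $Y \to Y'$.
\item A system $\bc$ is \emph{locally based} on $\ba$ over $Z$ if, for every finite $Y$, each $L(Z)$-formula true of $\bc_{Y}$ is true of some $\ba_{Y'}$ with $|Y'|=|Y|$.
\item The system $\ba$ is a \emph{system of models} over $A$ if every $a_{s}$ enumerates, possibly with repetitions, a model containing $A$ and all $a_{s'}$ with $s' \subseteq s$. In that case $\ba_{Y}$ enumerates a model for each non-empty $Y$, being a directed union of models.
\end{enumerate}
\end{defn}

By Ramsey's theorem and compactness, given a system $\ba$, a set $Z$, and an infinite linear order $X'$, there is a $Z$-indiscernible system on $X'$ that is locally based on $\ba$ over $Z$. We say that it is \emph{extracted} from $\ba$ over $Z$.

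The following is a variant of the Skolem hull construction. Values are assigned to formal terms, so equal tuples are allowed to receive different witnesses.

\begin{lem}\label{hulls}
Let $(b_{i})_{i<\omega}$ be tuples of the same length. Let $H_{i,j} \supseteq A$, for $i \leq j<\omega$, be models such that $b_{i} \in H_{i,i}$ and $H_{i,j} \subseteq H_{i',j'}$ whenever $i' \leq i \leq j \leq j'$. Then there is a system $\ba$ on $\omega$ with the following properties.
\begin{enumerate}
\item The tuple $a_{s}$ lies in $H_{\min s,\max s}$.
\item The tuple $b_{i}$ is a subtuple of $a_{\{i\}}$, at coordinates that do not depend on $i$.
\item Every system extracted from $\ba$ over $A$ is a system of models over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Append a fixed enumeration of $A$ to each $b_{i}$. Take a tuple of variables $v_{i}$ of the length of $b_{i}$, and an $r$-ary function symbol $f_{\varphi}$ for each $L$-formula $\varphi(y;x_{1},\ldots,x_{r})$ with $r \geq 1$. For a term $\tau$ in these symbols, let $H(\tau) = H_{i,j}$, where $i$ and $j$ are the least and greatest $k$ such that a variable from $v_{k}$ occurs in $\tau$.

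We define $\tau^{*} \in H(\tau)$ by induction on $\tau$. A variable from $v_{i}$ is sent to the corresponding coordinate of $b_{i}$. If $\tau = f_{\varphi}(\tau_{1},\ldots,\tau_{r})$, then $\tau_{1}^{*},\ldots,\tau_{r}^{*}$ lie in the model $H(\tau)$. Let $\tau^{*} \in H(\tau)$ satisfy $\varphi(y;\tau_{1}^{*},\ldots,\tau_{r}^{*})$ if this formula is consistent, and let it be arbitrary otherwise.

For $s = \{i_{0}<\cdots<i_{m-1}\}$, let $a_{s}$ list the elements $\tau(v_{i_{0}},\ldots,v_{i_{m-1}})^{*}$, where $\tau$ runs in a fixed order over all terms whose variables come from $v_{0},\ldots,v_{m-1}$. Then (1) and (2) hold. Each element of $A$ occurs at a fixed coordinate of $a_{s}$. For $s' \subseteq s$, each coordinate of $a_{s'}$ equals a coordinate of $a_{s}$ that depends only on the position of $s'$ in $s$. Finally, each Tarski--Vaught requirement for $a_{s}$ is met at a coordinate that depends only on $|s|$. All of this is expressed by $L(A)$-formulas that hold of every $\ba_{Y}$ of the appropriate size. These formulas pass to any system extracted over $A$, which gives (3).
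\end{proof}

\section{Morley types over two bases}\label{two bases}

In this section and the next, $T$ is NSOP$_{1}$ and $A$ is a fixed admissible set. All models contain $A$, and all systems of models are over $A$.

\subsection{Preliminary lemmas}

\begin{defn}
An \emph{EM-type} over $Z$ is the complete type over $Z$ of a $Z$-indiscernible system on $\mathbb{Q}$. Every $Z$-indiscernible system, on any infinite order, determines such a type.
\begin{enumerate}
\item Two EM-types in the same variables are \emph{compatible} if their union is consistent.
\item A \emph{Morley type} over a model $N$ is an EM-type over $N$ whose realizations $\ba$ satisfy $\ba_{Y} \ind^{K}_{N} \ba_{Y'}$ whenever $Y<Y'$.
\end{enumerate}
\end{defn}

By finite character, it is enough to check (2) for finite $Y$ and $Y'$. A system of models provides its own base, as follows.

\begin{lem}\label{own base}
Let $\ba$ be an $A$-indiscernible system of models on $X+Q$, where $X$ is infinite and $Q \cong \mathbb{Q}$. Let $N$ be the model enumerated by $\ba_{Q}$. Then $\ba_{X}$ is $N$-indiscernible, and its EM-type over $N$ is a Morley type.
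\end{lem}

\begin{proof}
Indiscernibility over $N$ holds because $X<Q$. Let $Y<Y'$ be finite subsets of $X$, and suppose $\models \psi(\ba_{Y},\ba_{Y'},\ba_{U})$, where $U \subseteq Q$ is finite. Choose $Y'' \subseteq Q$ with $Y''<U$ and $|Y''|=|Y'|$. By indiscernibility, $\models \psi(\ba_{Y},\ba_{Y''},\ba_{U})$, and $\ba_{Y''}$ lies in $N$. Hence $\ba_{Y'} \ind^{u}_{N} \ba_{Y}$.
\end{proof}

\begin{lem}\label{bases exist}
For every $A$-indiscernible sequence $I$, there is a model $N$ such that $I$ is $N$-indiscernible and its EM-type over $N$ is a Morley type.
\end{lem}

\begin{proof}
Let $I$ be indexed by $X$, and let $\langle b_{i} : i<\omega \rangle$ have the EM-type of $I$ over $A$. Apply Lemma \ref{hulls} with every $H_{i,j}$ equal to one model containing all the $b_{i}$, and extract over $A$ a system of models on $X+\mathbb{Q}$. After an automorphism over $A$, the subtuples corresponding to the $b_{i}$ at the indices in $X$ form $I$. Now apply Lemma \ref{own base}.
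\end{proof}

\begin{lem}\label{realize}
Let $Z$ be a set.
\begin{enumerate}
\item If $p$ and $q$ are compatible EM-types, then $p \cup q$ has a $Z$-indiscernible realization.
\item If $\ba$ is an $NZ$-indiscernible realization of a Morley type over $N$, then $\ba \ind^{K}_{N} Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Realize $p \cup q$, and extract over $Z$ together with the domains of $p$ and $q$. A formula of $p$ or $q$ holds for all index sets of the appropriate size, so it is preserved.

(2) Let $Y_{0} \subseteq \mathbb{Q}$ be finite, and choose $Y_{0}<Y_{1}<\cdots$, all of the same size. The sequence $\langle \ba_{Y_{i}} : i<\omega \rangle$ is $NZ$-indiscernible and $\ind^{K}$-Morley over $N$. By witnessing, $\ba_{Y_{0}} \ind^{K}_{N} Z$. The conclusion follows by finite character.
\end{proof}

The next lemma says that compatibility is generically transitive, in the terminology used for simple theories in connection with \cite{HKP}. Only the middle type has to be a Morley type.

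\begin{lem}\label{generic transitivity}
Let $p$ be a Morley type over $N$. For $i=1,2$, let $q_{i}$ be an EM-type over $Z_{i}$ that is compatible with $p$. If $Z_{1} \ind^{K}_{N} Z_{2}$, then $q_{1}$ and $q_{2}$ are compatible.
\end{lem}

\begin{proof}
By Lemma \ref{realize}, there are $\ba_{i} \models p \cup q_{i}$ with $\ba_{i} \ind^{K}_{N} Z_{i}$ for $i=1,2$. Both realize $p$, so the independence theorem over the model $N$ shows that $\tp(\ba_{1}/NZ_{1}) \cup \tp(\ba_{2}/NZ_{2})$ is consistent. This set contains $q_{1} \cup q_{2}$.
\end{proof}

\subsection{Chains of types of systems of models}

A common realization of two Morley types is generic over both of their domains. If it is a system of models, it therefore contains a new base that is independent over both. This is our substitute for a type of maximal rank.

\begin{lem}\label{two sided}
Let $p$ and $p'$ be compatible Morley types of systems of models, over $N$ and $N'$ respectively, and let $Z$ be a set. Then there is a Morley type $p^{*}$ of a system of models, over a model $N^{*}$, which is compatible with each of $p$ and $p'$ and satisfies
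\[
N^{*} \ind^{K}_{N} Z \qquad \text{and} \qquad N^{*} \ind^{K}_{N'} Z.
\]
\end{lem}

\begin{proof}
Let $\ba \models p \cup p'$ be $NN'Z$-indiscernible. By Lemma \ref{realize}(2), we have both $\ba \ind^{K}_{N} Z$ and $\ba \ind^{K}_{N'} Z$. Cut $\mathbb{Q}$ at an irrational number to write it as $Q_{1}+Q_{2}$, with both parts isomorphic to $\mathbb{Q}$. Let $N^{*}$ be the model enumerated by $\ba_{Q_{2}}$, and let $p^{*}$ be the EM-type of $\ba_{Q_{1}}$ over $N^{*}$. This is a Morley type by Lemma \ref{own base}. Once $Q_{1}$ is identified with $\mathbb{Q}$, the system $\ba_{Q_{1}}$ realizes $p \cup p' \cup p^{*}$.
\end{proof}

\begin{prop}\label{model chains}
Let $q_{1},\ldots,q_{n}$ be Morley types of systems of models, over $K_{1},\ldots,K_{n}$, such that consecutive types are compatible. Let $q$ be an EM-type over a set $Z \supseteq A$ that is compatible with $q_{1}$. If $K_{n} \ind^{K}_{A} Z$, then $\ba \ind^{K}_{A} Z$ for every $\ba \models q$.
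\end{prop}

\begin{proof}
Put $Z' = Z \cup K_{1} \cup \cdots \cup K_{n}$. By induction on $k$, for $1 \leq k \leq n$, we find a Morley type $p^{*}_{k}$ of a system of models, over a model $N^{*}_{k}$, such that
\begin{enumerate}[(a)]
\item $p^{*}_{k}$ is compatible with $q$ and is compatible with $q_{k}$;
\item $N^{*}_{k} \ind^{K}_{K_{k}} Z'$.
\end{enumerate}

For $k=1$, apply Lemma \ref{two sided} with $p=p'=q_{1}$ and the set $Z'$. The resulting type $p^{*}_{1}$ is compatible with $q_{1}$, and (b) holds. Lemma \ref{generic transitivity}, with middle type $q_{1}$, shows that $p^{*}_{1}$ is compatible with $q$.

Suppose $p^{*}_{k}$ has been found and $k<n$. Both $p^{*}_{k}$ and $q_{k+1}$ are compatible with $q_{k}$, and $N^{*}_{k} \ind^{K}_{K_{k}} K_{k+1}$. So $p^{*}_{k}$ is compatible with $q_{k+1}$, by Lemma \ref{generic transitivity}. Applying Lemma \ref{two sided} to this pair gives $p^{*}_{k+1}$ over $N^{*}_{k+1}$, compatible with each of them, such that
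\[
N^{*}_{k+1} \ind^{K}_{N^{*}_{k}} Z' \qquad \text{and} \qquad N^{*}_{k+1} \ind^{K}_{K_{k+1}} Z'.
\]
The second relation is (b). The first allows us to apply Lemma \ref{generic transitivity} with middle type $p^{*}_{k}$, which shows that $p^{*}_{k+1}$ is compatible with $q$. This completes the induction.

By Lemma \ref{realize}, there is $\ba \models p^{*}_{n} \cup q$ with $\ba \ind^{K}_{N^{*}_{n}} Z$. From $Z \ind^{K}_{A} K_{n}$ and $Z \ind^{K}_{K_{n}} N^{*}_{n}$, transitivity gives $Z \ind^{K}_{A} N^{*}_{n}$. A second application gives $Z \ind^{K}_{A} \ba$. As $q$ is a complete type over $Z \supseteq A$, the same holds for all of its realizations.
\end{proof}

\section{Chains of arbitrary Morley types}\label{chains}

An interval of an ordinary sequence need not enumerate a model, so Lemma \ref{two sided} does not apply to sequences. Taking Skolem hulls of the sequences in a chain does not solve the problem, since two compatible EM-types may be given incompatible hulls. Instead we build a new system out of the domains of the types in the chain.

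\subsection{Iterated ultrapowers}

\begin{lem}\label{walk}
Let $(N_{i})_{i<\omega}$ be a sequence of enumerated models. There are models $H_{i,j}$, for $i \leq j<\omega$, and enumerations $W_{i}$ of the $H_{i,i}$, such that:
\begin{enumerate}
\item $H_{i,j} \subseteq H_{i',j'}$ whenever $i' \leq i \leq j \leq j'$;
\item $W_{i}W_{i+1} \equiv_{A} N_{i}N_{i+1}$ for all $i$;
\item $H_{i,j} \ind^{u}_{W_{i}} H_{0,i}$ for all $i \leq j$.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed by induction on $j$, starting with $W_{0}=N_{0}$. Suppose the models with second index at most $j$ have been chosen, so that $W_{j} \equiv_{A} N_{j}$. Let $r$ be the type over $W_{j}$ corresponding to $\tp(N_{j+1}/N_{j})$. As $r$ is finitely satisfiable in $W_{j}$, there is an ultrafilter $\mathcal{U}$ such that $r$ is realized in the ultrapower $H_{j,j}^{\mathcal{U}}$. We have an elementary chain
\[
H_{j,j}^{\mathcal{U}} \preceq H_{j-1,j}^{\mathcal{U}} \preceq \cdots \preceq H_{0,j}^{\mathcal{U}}.
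\]
Identify $H_{0,j}$ with its diagonal image, and embed $H_{0,j}^{\mathcal{U}}$ elementarily in $\mathbb{M}$ over $H_{0,j}$. For $i \leq j$, let $H_{i,j+1}$ be the image of $H_{i,j}^{\mathcal{U}}$. Let $W_{j+1}$ realize $r$ in $H_{j,j+1}$. It enumerates a model, which we take as $H_{j+1,j+1}$.

Conditions (1) and (2) are immediate, and (3) is trivial for $i=j+1$. Suppose $i \leq j$ and that an $L(H_{0,i})$-formula has a solution in $H_{i,j+1}$. By \L{}o\'s's theorem it has a solution in $H_{i,j}$, and by induction it has one in $W_{i}$.\end{proof}

Condition (2) controls only consecutive pairs. The following lemma lets us return from such a copy of a chain to the chain itself.

\begin{lem}\label{crossing}
Let $n \geq 1$, and let $N_{0},\ldots,N_{n}$ and $V_{0},\ldots,V_{n}$ be models with $V_{k}V_{k+1} \equiv_{A} N_{k}N_{k+1}$ for all $k<n$. Let $P$ and $C$ be tuples with $C \ind^{u}_{V_{k}} P$ for $1 \leq k \leq n$. Then there are $P_{0},\ldots,P_{n-1}$ and $C_{1},\ldots,C_{n}$ such that:
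\begin{enumerate}
\item $P_{k-1}C_{k} \equiv_{A} PC$ for $1 \leq k \leq n$, and $P_{k}C_{k} \equiv_{A} PC$ for $1 \leq k<n$;
\item $P_{0}N_{0} \equiv_{A} PV_{0}$;
\item $C_{n} \ind^{u}_{N_{n}} N_{0}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k<n$, choose $P_{k}$ with $P_{k}N_{k}N_{k+1} \equiv_{A} PV_{k}V_{k+1}$. This gives (2).

For $1 \leq k \leq n$, extend $\tp(C/V_{k}P)$ to a global type finitely satisfiable in $V_{k}$. Let $u_{k}$ be its image under an automorphism over $A$ that sends $V_{k}$ to $N_{k}$. Then $u_{k}$ is finitely satisfiable in $N_{k}$, and in particular it is $N_{k}$-invariant. Hence $P'C' \equiv_{A} PC$ whenever $P'N_{k} \equiv_{A} PV_{k}$ and $C' \models u_{k}|_{N_{k}P'}$. This applies to $P'=P_{k-1}$ and, if $k<n$, to $P'=P_{k}$. So we obtain (1) and (3) by letting $C_{k}$ realize $u_{k}$ over all the $N_{i}$ and $P_{i}$.
\end{proof}

\subsection{The chain theorem}

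\begin{thm}\label{chain theorem}
Let $p_{0},\ldots,p_{n}$ be Morley types over $N_{0},\ldots,N_{n}$ such that consecutive types are compatible. If $N_{n} \ind^{K}_{A} N_{0}$, then every $J \models p_{0}$ satisfies $J \ind^{K}_{A} N_{0}$. Consequently, $J_{Y} \ind^{K}_{A} J_{Y'}$ whenever $Y<Y'$.
\end{thm}

\begin{proof}
By repeating a term, we may assume $n \geq 1$. Extend the chain by traversing it back and forth: put $(N_{n+k},p_{n+k}) = (N_{n-k},p_{n-k})$ for $k \leq n$, and continue with period $2n$. Apply Lemma \ref{walk} to $(N_{i})_{i<\omega}$, and let $r_{i}$ be the Morley type over $W_{i}$ corresponding to $p_{i}$.

\medskip
\textbf{Claim 1}: Any two of the types $r_{i}$ are compatible.

\emph{Proof of claim}: Consecutive types are compatible by Lemma \ref{walk}(2). Suppose that $i<j$ and $r_{i}$ is compatible with $r_{j}$. By Lemma \ref{walk}(3), $W_{j+1} \ind^{u}_{W_{j}} W_{i}$. So Lemma \ref{generic transitivity}, with middle type $r_{j}$, shows that $r_{i}$ is compatible with $r_{j+1}$.\qed

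\medskip
For $b \equiv_{A} N_{0}$, write $p_{0}^{b}$ for the Morley type over the model $b$ that corresponds to $p_{0}$. Put $b_{i} = W_{2ni}$. Then $b_{i} \equiv_{A} N_{0}$, and the types $p_{0}^{b_{i}} = r_{2ni}$ are pairwise compatible. Apply Lemma \ref{hulls} to the $b_{i}$ and the models $H_{2ni,2nj}$ to obtain a system $\ba$ on $\omega$. Extract from it, over $A$, a system of models $\bc$ on $Q_{1}+Q_{2}$, where $Q_{1}$ and $Q_{2}$ are copies of $\mathbb{Q}$. Let
\[
\Phi(x,y) = \tp(\bc_{Q_{1}},\bc_{Q_{2}}/A).
\]

Consider a family with the same coordinates as $\ba$, on a finite or infinite linear order. Each index carries a distinguished subtuple $b$, in the position that $b_{i}$ occupies in $a_{\{i\}}$. Call the family \emph{attached} if each such $b$ satisfies $b \equiv_{A} N_{0}$ and $p_{0}^{b}$ is compatible with $p_{0}$. This condition is type-definable over $N_{0}$, since compatibility is expressed by the formulas $\exists z\,(\varphi(z;b) \wedge \varphi(z;N_{0}))$ for $\varphi(z;N_{0}) \in p_{0}$.

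\medskip
\textbf{Claim 2}: There are systems $P_{0},\ldots,P_{n-1}$ on $Q_{1}$ and $C_{1},\ldots,C_{n}$ on $Q_{2}$ such that:
\begin{enumerate}[(a)]
\item $\Phi(P_{k-1},C_{k})$ holds for $1 \leq k \leq n$, and $\Phi(P_{k},C_{k})$ holds for $1 \leq k<n$;
\item $P_{0}$ is attached;
\item $C_{n} \ind^{u}_{N_{n}} N_{0}$.
\end{enumerate}

\emph{Proof of claim}: Condition (c) says that $C_{n}$ satisfies no $L(N_{0}N_{n})$-formula that lacks a solution in $N_{n}$. So the three conditions form a partial type over $N_{0}N_{n}$, and it suffices to realize a finite part of it. Such a part mentions only indices from some finite non-empty sets $Y_{1} \subseteq Q_{1}$ and $Y_{2} \subseteq Q_{2}$. Let $\psi$ be the conjunction of the formulas of $\Phi$ that it uses.

Since $\bc$ is locally based on $\ba$, there are $Y'_{1}<Y'_{2}$ in $\omega$, of the same sizes as $Y_{1}$ and $Y_{2}$, such that $\psi$ holds of $P = \ba_{Y'_{1}}$ and $C = \ba_{Y'_{2}}$. Let $j = \max Y'_{1}$ and $m = \max Y'_{2}$, and put $V_{k} = W_{2nj+k}$ for $k \leq n$. Then $V_{k}V_{k+1} \equiv_{A} N_{k}N_{k+1}$ for $k<n$. By Lemma \ref{hulls}(1), for each $k \leq n$ we have
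\[
P \subseteq H_{0,2nj} \subseteq H_{0,2nj+k} \qquad \text{and} \qquad C \subseteq H_{2n(j+1),2nm} \subseteq H_{2nj+k,2nm}.
\]
Hence $C \ind^{u}_{V_{k}} P$, by Lemma \ref{walk}(3).

Now apply Lemma \ref{crossing}. Its conclusions (1) and (3) give the required parts of (a) and (c). For (b), note that $V_{0}=b_{j}$ and that $p_{0}^{b_{i}}$ is compatible with $p_{0}^{b_{j}}$ for every $i \in Y'_{1}$. As $P_{0}N_{0} \equiv_{A} PV_{0}$, the family $P_{0}$ is attached.\qed

\medskip
For $1 \leq k \leq n$, let $K_{k}$ be the model enumerated by $C_{k}$, and let $q_{k} = \tp(P_{k-1}/K_{k})$. By (a) and Lemma \ref{own base}, $q_{k}$ is a Morley type of a system of models. For $1 \leq k<n$, condition (a) gives $P_{k-1}C_{k} \equiv_{A} P_{k}C_{k}$, so $P_{k}$ realizes $q_{k} \cup q_{k+1}$. Thus consecutive types $q_{k}$ are compatible. Moreover, $N_{0} \ind^{K}_{A} N_{n}$ by hypothesis and $N_{0} \ind^{K}_{N_{n}} K_{n}$ by (c), so $N_{0} \ind^{K}_{A} K_{n}$ by transitivity.

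Extract from $P_{0}$ a system $P^{*}$ on $\mathbb{Q}$ over $N_{0}K_{1}$. It is still attached and still realizes $q_{1}$. So $q = \tp(P^{*}/N_{0})$ is an EM-type compatible with $q_{1}$, and Proposition \ref{model chains} yields $P^{*} \ind^{K}_{A} N_{0}$.

Let $b$ be one of the distinguished subtuples of $P^{*}$. It enumerates a model, $b \ind^{K}_{A} N_{0}$, and the Morley type $p_{0}^{b}$ is compatible with $p_{0}$. By Lemma \ref{realize}, there is $J \models p_{0} \cup p_{0}^{b}$ with $J \ind^{K}_{b} N_{0}$. From $N_{0} \ind^{K}_{A} b$ and $N_{0} \ind^{K}_{b} J$, transitivity gives $J \ind^{K}_{A} N_{0}$. The same then holds for every realization of $p_{0}$.

Finally, if $Y<Y'$, then $J_{Y} \ind^{K}_{A} N_{0}$ and $J_{Y} \ind^{K}_{N_{0}} J_{Y'}$. One more application of transitivity gives $J_{Y} \ind^{K}_{A} J_{Y'}$.
\end{proof}

\begin{rem}
Every base that occurs in Sections \ref{two bases} and \ref{chains} is a model, with the possible exception of $A$ itself. This is why the existence axiom plays no role when $A$ is a model.
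\end{rem}

\section{Based sequences and Kim-independence}\label{based}

\begin{thm}\label{main}
Let $T$ be NSOP$_{1}$, and suppose that $A$ is a model or that $T$ satisfies the existence axiom. The following are equivalent for an $A$-indiscernible sequence $I = \langle a_{i} : i<\omega\rangle$.
\begin{enumerate}
\item $I$ is total $\ind^{bu}$-Morley over $A$, that is, $I$ is based on $A$.
\item There is a sequence $I'$ with $I \approx_{A} I'$ and $I \ind^{K}_{A} I'$.
\item $I$ is total $\ind^{K}$-Morley over $A$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2) By extension, there is $I' \equiv^{L}_{A} I$ with $I' \ind^{K}_{A} I$. By Fact \ref{hanson fact}, $I \approx_{A} I'$.

(2)$\implies$(3) By Lemma \ref{bases exist}, there are models $N$ and $N'$ over which $I$ and $I'$, respectively, are indiscernible with a Morley EM-type. Using extension and symmetry, move $N$ by an automorphism over $AI$ so that $NI \ind^{K}_{A} I'$. Then move $N'$ by an automorphism over $AI'$ so that $NI \ind^{K}_{A} N'I'$.

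Choose sequences $I=I_{0},I_{1},\ldots,I_{m}=I'$ such that, for $1 \leq k \leq m$, one of $I_{k-1}+I_{k}$ and $I_{k}+I_{k-1}$ is $A$-indiscernible. Apply Lemma \ref{bases exist} to that concatenation to obtain a model $N_{k}$ and a Morley type $p_{k}$ over it. Let $p_{0}$ be the EM-type of $I$ over $N_{0}=N$, and let $p_{m+1}$ be the EM-type of $I'$ over $N_{m+1}=N'$.

For each $k \leq m$, the infinite sequence $I_{k}$ has EM-type $p_{k}$ over $N_{k}$ and EM-type $p_{k+1}$ over $N_{k+1}$. So $p_{k}$ and $p_{k+1}$ are compatible, by compactness. Theorem \ref{chain theorem} now shows that $I_{Y} \ind^{K}_{A} I_{Y'}$ for all finite $Y<Y'$. This gives (3), by symmetry and finite character.

(3)$\implies$(1) Over models this direction is due to Hanson \cite{hanson}. We include the argument, which also works over sets. Choose $J$ such that $I+J$ is $A$-indiscernible. By finite character, $J \ind^{K}_{A} I$. Let $I' \equiv^{L}_{A} I$, and choose $I'' \equiv^{L}_{A} I$ with $I'' \ind^{K}_{A} II'$. Take $J'$ and $J''$ with $I'J' \equiv^{L}_{A} I''J'' \equiv^{L}_{A} IJ$. By the independence theorem, there are
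\[
J_{1} \models \tp(J/AI) \cup \tp(J''/AI'') \quad \text{and} \quad J_{2} \models \tp(J'/AI') \cup \tp(J''/AI'').
\]
The sequences $I+J_{1}$, $I''+J_{1}$, $I''+J_{2}$, and $I'+J_{2}$ are all $A$-indiscernible, so $I \approx_{A} I'$.
\end{proof}

Together with Fact \ref{tree is total}, this answers Hanson's question.

\begin{cor}\label{hanson answer}
Let $T$ be NSOP$_{1}$ and $M \models T$. A sequence $\langle a_{i} : i<\omega\rangle$ is total $\ind^{bu}$-Morley over $M$ if and only if it is a tree Morley sequence over $M$.
\end{cor}

\begin{rem}
By the theorems of Mutchnik \cite{mutchniksop2} and Chernikov \cite{chernikov}, the classes NSOP$_{1}$, NSOP$_{2}$, and NSOP$_{3}$ coincide. So Corollary \ref{hanson answer} holds in every NSOP$_{3}$ theory.
\end{rem}

The relation $\ind^{bu}$ does not have finite character \cite{hanson}. In NSOP$_{1}$ theories its total Morley sequences nevertheless do, and they determine Kim-independence.

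\begin{cor}
Let $T$ be NSOP$_{1}$ and let $A$ be admissible.
\begin{enumerate}
\item An $A$-indiscernible sequence $\langle a_{i} : i<\omega\rangle$ is based on $A$ if and only if its restriction to each finite set of coordinates is based on $A$.
\item We have $a \ind^{K}_{A} b$ if and only if there is an $Aa$-indiscernible sequence $\langle b_{i} : i<\omega\rangle$ with $b_{0}=b$ that is based on $A$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) This follows from Theorem \ref{main} and the finite character of $\ind^{K}$.

(2) If there is such a sequence, then $a \ind^{K}_{A} b$ by Theorem \ref{main} and witnessing. Conversely, suppose $a \ind^{K}_{A} b$. Let $I$ be a Morley sequence over $A$ starting with $b$, generated by a coheir if $A$ is a model. Left transitivity of non-forking shows that $I$ is total $\ind^{K}$-Morley over $A$, so it is based on $A$. No formula of $\tp(a/Ab)$ is inconsistent along $I$. By Ramsey's theorem and compactness, some conjugate of $I$ over $Ab$ is therefore $Aa$-indiscernible.
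\end{proof}

Lastly, we obtain a characterization of NSOP$_{1}$ that uses only the notions of \cite{shelah}.

\begin{cor}
The following are equivalent for a complete theory $T$.
\begin{enumerate}
\item $T$ is NSOP$_{1}$.
\item Whenever $\langle b_{i} : i<\omega\rangle$ and $\langle b'_{i} : i<\omega\rangle$ are based on a model $M$, $b_{0} \equiv_{M} b'_{0}$, and $\varphi(x;y) \in L(M)$, the set $\{\varphi(x;b_{i}) : i<\omega\}$ is consistent if and only if $\{\varphi(x;b'_{i}) : i<\omega\}$ is consistent.
\end{enumerate}
\end{cor}

\begin{proof}
(1)$\implies$(2) Both sequences are tree Morley over $M$, by Corollary \ref{hanson answer}. In an NSOP$_{1}$ theory, a formula is inconsistent along a tree Morley sequence over $M$ exactly when it Kim-divides over $M$ \cite[Corollary 5.14]{KR}.

(2)$\implies$(1) Let $I$ be generated over $M$ by a global $M$-invariant type $u$, and let $I' \equiv_{M} I$. If $J$ is generated by $u$ over $MII'$, then $I+J$ and $I'+J$ are $M$-indiscernible. So $I$ is based on $M$. Thus (2) implies that the consistency of a formula along a Morley sequence in an $M$-invariant extension of the type of its parameter does not depend on the extension. This is Kim's lemma for Kim-dividing, which is equivalent to NSOP$_{1}$ \cite[Theorem 8.1]{KR}.
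\end{proof}

By the proof of Theorem \ref{main}, if a sequence in an NSOP$_{3}$ theory is based on a model $M$, then four concatenations suffice to connect it to any of its conjugates over $M$.

\begin{quest}
Let $n \geq 4$. Is there a bound of this kind for NSOP$_{n}$ theories that depends only on $n$?
\end{quest}

\end{document}
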